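\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{cite}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\numberwithin{prop}{subsection}

\title{Qubit measurements from three binary questions:\\ When can a POVM reveal nonlocality of a Bell-diagonal state?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A projective measurement on a qubit asks a binary question, while a general measurement (POVM) can have many outcomes.
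It is an open problem whether a two-qubit state can be Bell local for the former and nonlocal for the latter.
We settle this problem for all Bell-diagonal states in tests where one party performs arbitrary POVMs and the other performs measurements with two outcomes: a state that is local for projective measurements remains local in every such test.
This was recently proved for Werner states, using their rotational symmetry. Our argument uses no rotational symmetry and has two forms.
For a fixed Bell inequality with $m_A$ POVMs and $m_B$ binary measurements, we construct a correlation inequality with at most $3m_A$ and $m_B$ projective measurements that tolerates at least as much white noise.
For a fixed local model, we construct responses to all POVMs at the cost of one more shared random bit.
As consequences, the CHSH criterion is exact when $m_B\le 3$, and a unital qubit channel can be simulated with one classical bit for all POVMs exactly when this is possible for projective measurements.
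Tests in which both parties have more than two outcomes are not covered.
\end{abstract}

\section{Introduction}\label{sec:Intro}

The subject of this paper is the power of general quantum measurements in Bell tests.
A bipartite state is local for a class of measurements if shared randomness reproduces all the statistics that these measurements generate.
Werner found entangled states that are local for projective measurements \cite{Werner:1989}, and Barrett found entangled states that are local for all positive operator-valued measures (POVMs) \cite{Barrett:2002}.
The two notions could differ, because many POVMs are not mixtures of projective measurements \cite{Oszmaniec:2017}.
In fact, V\'ertesi and Bene gave a Bell inequality for which a maximally entangled pair of qubits attains a larger value with a POVM than with any choice of projective measurements \cite{VertesiBene:2010}. In their test, one party has a measurement with three outcomes and all other measurements are binary.
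Whether a POVM can also make the difference between locality and nonlocality of a two-qubit state is a long-standing question, see \cite{ZhangZangEtAl:2026}.

Our goal is to answer this question for all Bell-diagonal states, in all tests of the type just described: Alice performs any number of arbitrary POVMs, and Bob performs any number of measurements with two outcomes.
Up to local unitaries, the Bell-diagonal states are the two-qubit states whose marginals are maximally mixed.
The set of those that are local for projective measurements is not known explicitly, so the proof has to work with a local model about which nothing is known beyond its correlations.

The strategy is as follows.
Alice replaces her POVM by three binary questions, reads off the three answers from the local model, and converts them into an outcome with a quadratic rule.
The part of this rule that is odd in the answers produces the correct correlation with Bob.
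The even part determines the probabilities of her outcomes, and it depends on the unknown joint distribution of the three answers.
We show that there is a whole family of triples of questions with the same correlation, and that for each linear functional of the outcome probabilities, one member of the family makes the unknown distribution irrelevant. This member is found by diagonalizing a symmetric $3\times 3$ matrix.

Earlier work on POVMs relied first on simulating them by projective measurements, which costs a factor $\sqrt{2/3}$ in visibility for each party \cite{Hirsch:2017,Oszmaniec:2017}.
For steering, where Bob's responses must come from hidden quantum states, this loss was removed for two-qubit Werner states by Zhang and Chitambar \cite{ZhangChitambar:2024} and by Renner \cite{Renner:2024}. It was then removed for unital qubit channels, and hence Bell-diagonal states, by Zhang \cite{Zhang:2026}, and for Werner states of any dimension by Zhang and Chen \cite{ZhangChen:2026}.
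For Bell locality, the closest work is that of Zhang, Zang, Bai and Chen \cite{ZhangZangEtAl:2026}. They prove that two-qubit Werner states are local for POVMs up to the projective threshold, which is the reciprocal of the Grothendieck constant $K_G(3)$ \cite{AcinGisinToner:2006}. Their proof is analytic when one party performs POVMs and computer assisted when both do.
The quadratic rule that we use extends the one in their Theorem~1, which builds on \cite{Renner:2024}.
They ask three orthogonal questions, and they average the local model over the orthogonal group to make the answers uniformly distributed. This averaging preserves only correlations that are rotationally invariant.
The new ingredients here are the non-orthogonal questions and their adaptation to a linear functional. The dual point of view is related to the one taken for steering in \cite{Zhang:2026}.

We obtain two results, one for a fixed Bell inequality and one for all measurements at once.

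\emph{Conversion of inequalities.} If a Bell-diagonal state violates a Bell inequality with $m_A$ POVMs for Alice and $m_B$ binary measurements for Bob, then it violates an explicit correlation inequality with at most $3m_A$ and $m_B$ projective measurements. The new inequality tolerates at least as much white noise. See Theorem~\ref{thm:Conversion} and Corollary~\ref{cor:Conversion}.
For $m_B\le 3$ it follows that the state violates the CHSH inequality, whatever the number of Alice's measurements and outcomes.

\emph{Extension of local models.} If a Bell-diagonal state has a local model for projective measurements, then it has one for all POVMs of Alice and all binary measurements of Bob. The hidden variable is the original one together with a uniformly random sign. See Theorems~\ref{thm:Lifting} and~\ref{thm:Main}.

The second result also decides when a unital qubit channel can be replaced by one classical bit. Its geometric content is a sharp comparison of random vectors in the convex order, valid in every dimension.
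We do not settle the case in which both parties perform POVMs with more than two outcomes. The obstacle is described at the end of the paper.

The remainder of Section~\ref{sec:Intro} introduces measurements, local models and decoders.
Section~\ref{sec:Fixed} constructs the decoders and converts Bell inequalities.
Section~\ref{sec:Uniform} extends local models and derives the consequences.

\textbf{Notation:} We write $x\cdot y$ and $|x|$ for the inner product and norm on $\R^n$, and $\Sph^{n-1}$ for the unit sphere. The vector of Pauli matrices is $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. The singular values of a real $3\times3$ matrix $T$ are $t_1\ge t_2\ge t_3$. For a real matrix $W$ we set $\|W\|_{\infty\to1}=\max\sum_{j,k}W_{jk}s_js'_k$, where the maximum is over $s_j,s'_k\in\{\pm1\}$. The letter $\eps$ denotes a uniformly random sign that is independent of all other random variables. All measurements have finitely many outcomes.

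\subsection{Measurement Model}\label{subsec:Measurements}

The effects of a qubit POVM can be written as $p_aI+v_a\cdot\sigma$ with $p_a\in\R$ and $v_a\in\R^3$. Since the dimension three plays no role in most of our arguments, we use the following definition.

\begin{definition}
A \emph{measurement} in $\R^n$ is a finite family $M=(p_a,v_a)_{a\in\cl A}$ in $\R\times\R^n$ with
\begin{equation}\label{eq:Measurement}
    |v_a|\le p_a,\qquad \sum_a p_a=1,\qquad \sum_a v_a=0 .
\end{equation}
It is \emph{pure} if $|v_a|=p_a>0$ for every $a$.
\end{definition}

For $n=3$, the conditions (\ref{eq:Measurement}) say exactly that the effects are positive semidefinite and sum to the identity.
A unit vector $u$ defines the \emph{binary question} with outcomes $\pm1$ and effects $\frac12(I\pm u\cdot\sigma)$. These are the nontrivial projective measurements on a qubit.
A general binary measurement has effects $\frac12(I\pm B)$, where $B=\beta I+y\cdot\sigma$ and $|\beta|+|y|\le1$.

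\subsection{Bell-Diagonal States and Local Models}\label{subsec:LocalModels}

A two-qubit state with maximally mixed marginals has the form
\begin{equation}
    \rho_T=\frac14\Big(I\otimes I+\sum_{i,j=1}^3T_{ij}\,\sigma_i\otimes\sigma_j\Big)
\end{equation}
for a real matrix $T$. We call all of these states Bell diagonal. The Werner states correspond to $T=-vI$.
If Alice measures $M$ and Bob measures $B=\beta I+y\cdot\sigma$, then the outcomes $a\in\cl A$ and $b\in\{\pm1\}$ occur with probability
\begin{equation}\label{eq:Born}
    P(a,b\,|\,M,B)=\tfrac12\big(p_a(1+b\beta)+b\,v_a\cdot Ty\big).
\end{equation}

\begin{definition}
A \emph{local model} for given classes of measurements consists of a probability space $\Omega$ and, for each measurement $M$ of Alice and $N$ of Bob, probability distributions $q(\cdot\,|M,\omega)$ and $q'(\cdot\,|N,\omega)$ on the outcomes, measurable in $\omega\in\Omega$, such that
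$P(a,b\,|\,M,N)=\E\,[\,q(a|M,\omega)\,q'(b|N,\omega)\,]$.

A matrix $T$ is \emph{correlation local} if there are random variables $A_u$ and $B_y$ with values in $[-1,1]$, defined on a common probability space, such that
\begin{equation}\label{eq:CorrLocal}
    \E[A_uB_y]=u\cdot Ty\qquad\text{for all }u,y\in\Sph^2 .
\end{equation}
\end{definition}

We assume no regularity of $A_u$ as a function of $u$.

To compare with the Werner case, let $\kappa=K_G(3)$, so that $\sqrt2<\kappa\le1.4546$ \cite{Vertesi:2008,Designolle:2023}.
Applying a contraction to the vectors $v_a$ turns a measurement into a measurement. Hence every $T$ with $t_1\le1/\kappa$ inherits the model of \cite{ZhangZangEtAl:2026} for POVMs on both sides. Mixing with a separable state whose matrix has rank one extends this to the region
\begin{equation}\label{eq:WernerRegion}
    t_1+(\kappa-1)t_2\le1 .
\end{equation}
Locality for projective measurements requires $t_1^2+t_2^2\le1$ \cite{Horodecki:1995}, so (\ref{eq:WernerRegion}) determines the local region up to a factor $(1+(\kappa-1)^2)^{-1/2}\ge0.91$.
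It does not determine it exactly. For example, for $t\ge\frac12$ the state $t|\Psi^-\rangle\langle\Psi^-|+\frac{1-t}{2}(|00\rangle\langle00|+|11\rangle\langle11|)$ has
$-T=(2t-1)I+(1-t)\diag(1,1,0)$.
By Krivine's theorem $K_G(2)=\sqrt2$ \cite{Krivine:1979} and convexity, this matrix is correlation local if $\kappa(2t-1)+\sqrt2(1-t)\le1$. The inequality is strict at $t=1/\kappa$, so it holds for some $t>1/\kappa$, where (\ref{eq:WernerRegion}) fails.
Our results lose no factor and apply up to the boundary of the local region.

\subsection{Decoding from Binary Answers}\label{subsec:Decoders}

A local model supplies answers to several binary questions at the same time, even when the corresponding quantum measurements are incompatible. We use these answers as the input of a decoder.

\begin{definition}
A \emph{decoder} consists of questions $d_1,\dots,d_r\in\Sph^{n-1}$ and a probability distribution $q(\cdot\,|s)$ on $\cl A$ for each $s\in\{\pm1\}^r$. Its even and odd parts are
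\begin{equation}
    q^{\pm}(a|s)=\tfrac12\big(q(a|s)\pm q(a|-s)\big).
\end{equation}
The decoder \emph{represents} the measurement $(p_a,v_a)_{a\in\cl A}$ if there are real numbers $\gamma_{ak}$ such that
\begin{equation}\label{eq:Represents}
    q^-(a|s)=\sum_{k=1}^r\gamma_{ak}s_k\qquad\text{and}\qquad v_a=\sum_{k=1}^r\gamma_{ak}d_k
\end{equation}
for all $a$ and $s$. It is \emph{balanced} for $h\in\R^{\cl A}$ if
\begin{equation}\label{eq:Balanced}
    \sum_ah_a\,q^+(a|s)=\sum_ah_a\,p_a\qquad\text{for every }s\in\{\pm1\}^r .
\end{equation}
\end{definition}

In general, no representing decoder is balanced for all $h$ simultaneously. That would mean $q^+(a|s)=p_a$, and hence $\sum_k|\gamma_{ak}|\le p_a$. For a pure measurement, $d_k$ would then be parallel to $v_a$ whenever $\gamma_{ak}\neq0$. Since $\sum_a\gamma_{ak}=0$, this is impossible if no two of the vectors $v_a$ are parallel.
The main point of Section~\ref{sec:Fixed} is that any single $h$ can be balanced.

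\section{Reduction to binary questions for a fixed Bell inequality}\label{sec:Fixed}

In this section the Bell inequality is given, and the questions may depend on its coefficients. The argument has three steps:
\begin{enumerate}
    \item[(1)] Every orthonormal basis of the span of a pure measurement gives a decoder that represents it.
    \item[(2)] For each $h$, the eigenbasis of a symmetric matrix that depends on $h$ gives a decoder that is balanced for $h$.
    \item[(3)] Substituting such decoders into a Bell inequality leaves a constant plus a bilinear form in the answers.
\end{enumerate}

\subsection{A family of quadratic decoders}\label{subsec:Family}

Let $(p_a,p_ax_a)_{a\in\cl A}$ be a pure measurement in $\R^n$, so that $|x_a|=1$. Let $V$ be the span of the vectors $x_a$ and let $r=\dim V$. The operator
\begin{equation}
    G=\sum_ap_a\,x_ax_a^{\mathsf T}
\end{equation}
is positive definite on $V$ and has trace one. All operators in this subsection and the next act on $V$. The vectors $w_a=G^{-1/2}x_a$ satisfy
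\begin{equation}\label{eq:Whitened}
    \sum_ap_aw_a=0,\qquad\sum_ap_a\,w_aw_a^{\mathsf T}=I_V,\qquad w_a\cdot Gw_a=1 .
\end{equation}

For an orthonormal basis $f=(f_1,\dots,f_r)$ of $V$, we define lengths, questions, and a weighted sum of the answers by
\begin{equation}\label{eq:Frame}
    \ell_k=|G^{1/2}f_k|,\qquad d_k=\frac{G^{1/2}f_k}{\ell_k},\qquad\eta(s)=\sum_{k=1}^r\ell_ks_kf_k .
\end{equation}
The questions $d_k$ need not be orthogonal. Finally, we set
\begin{equation}\label{eq:Decoder}
    q_f(a|s)=\frac{p_a}{2}\big(1+w_a\cdot\eta(s)\big)^2 .
\end{equation}
If $f$ is an eigenbasis of $G$, then $d_k=f_k$ and (\ref{eq:Decoder}) is the rule of \cite[Eq.~(18)]{ZhangZangEtAl:2026}.

\begin{lem}\label{lem:Family}
    For every orthonormal basis $f$ of $V$, the questions (\ref{eq:Frame}) and the rule (\ref{eq:Decoder}) form a decoder that represents $(p_a,p_ax_a)_{a\in\cl A}$.
\end{lem}
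\begin{proof}
    For every $s$ we have $|\eta(s)|^2=\sum_k\ell_k^2=\sum_kf_k\cdot Gf_k=\tr G=1$. The numbers $q_f(a|s)$ are nonnegative, and by (\ref{eq:Whitened}),
    \begin{equation*}
        \sum_aq_f(a|s)=\frac12+\Big(\sum_ap_aw_a\Big)\cdot\eta(s)+\frac12|\eta(s)|^2=1 .
    \end{equation*}
    Since $\eta(-s)=-\eta(s)$, the even and odd parts are
    \begin{equation}\label{eq:Parts}
        q_f^+(a|s)=\frac{p_a}{2}\big(1+(w_a\cdot\eta(s))^2\big),\qquad q_f^-(a|s)=p_a\,w_a\cdot\eta(s).
    \end{equation}
    Thus $q_f^-(a|s)=\sum_k\gamma_{ak}s_k$ with $\gamma_{ak}=p_a\ell_k(w_a\cdot f_k)$, and
    \begin{equation*}
        \sum_k\gamma_{ak}d_k=p_aG^{1/2}\sum_k(w_a\cdot f_k)f_k=p_aG^{1/2}w_a=p_ax_a .\qedhere
    \end{equation*}
\end{proof}

\subsection{Choice of the basis}\label{subsec:Basis}

The even part in (\ref{eq:Parts}) contains the products $s_ks_l$. We now use the freedom in $f$ to remove them from one prescribed linear combination.

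\begin{lem}\label{lem:Basis}
    Let $h\in\R^{\cl A}$, and let $f$ be an orthonormal eigenbasis of the symmetric operator
    \begin{equation}
        H=\sum_ah_ap_a\,w_aw_a^{\mathsf T}.
    \end{equation}
    Then the decoder $q_f$ is balanced for $h$.
\end{lem}
\begin{proof}
    Write $Hf_k=\lambda_kf_k$. Because $s_k^2=1$, the value of the quadratic form of $H$ at $\eta(s)$ does not depend on $s$:
    \begin{equation*}
        \eta(s)\cdot H\eta(s)=\sum_k\lambda_k\ell_k^2=\sum_k\lambda_k\,f_k\cdot Gf_k=\tr(HG).
    \end{equation*}
    By the last identity in (\ref{eq:Whitened}), $\tr(HG)=\sum_ah_ap_a\,w_a\cdot Gw_a=\sum_ah_ap_a$. Hence (\ref{eq:Parts}) gives
    \begin{equation*}
        \sum_ah_a\,q_f^+(a|s)=\frac12\sum_ah_ap_a+\frac12\,\eta(s)\cdot H\eta(s)=\sum_ah_ap_a .\qedhere
    \end{equation*}
\end{proof}

Splitting the outcomes removes the assumption of purity.

\begin{prop}\label{prop:Decoder}
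    For every measurement $M=(p_a,v_a)_{a\in\cl A}$ in $\R^n$ and every $h\in\R^{\cl A}$, there is a decoder with at most $n$ questions that represents $M$ and is balanced for $h$.
\end{prop}
\begin{proof}
    Choose unit vectors $e_a$ with $v_a=|v_a|e_a$. Replace the outcome $a$ by two outcomes $(a,\pm)$ with
    \begin{equation*}
        p_{a,\pm}=\tfrac12(p_a\pm|v_a|),\qquad v_{a,\pm}=\pm p_{a,\pm}e_a ,
    \end{equation*}
    and discard the outcomes of weight zero. We have $p_{a,+}+p_{a,-}=p_a$ and $v_{a,+}+v_{a,-}=v_a$, so the result is a pure measurement. Lemmas~\ref{lem:Family} and~\ref{lem:Basis} give a decoder that represents it and is balanced for the vector with entries $h_{a,\pm}=h_a$. Merging the outcomes $(a,\pm)$ again preserves (\ref{eq:Represents}) and (\ref{eq:Balanced}).
\end{proof}

\subsection{Conversion of Bell inequalities}\label{subsec:Conversion}

Let $x$ and $y$ range over finite sets that label the settings of Alice and Bob. A \emph{Bell functional} with binary outcomes for Bob has the form
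\begin{equation}
    C(P)=\sum_{x,y}\sum_{a}\sum_{b=\pm1}c(a,b|x,y)\,P(a,b|x,y).
\end{equation}
Its \emph{local bound} $L$ is the maximum of $C$ over products $P(a,b|x,y)=q(a|x)q'(b|y)$ of probability distributions. By linearity, $C(P)\le L$ whenever $P$ has a local model.

\begin{thm}\label{thm:Conversion}
    Let $(p^x_a,v^x_a)_a$ be a measurement in $\R^n$ for each $x$, let $z_y\in\R^n$ for each $y$, and set
    \begin{equation}\label{eq:Unbiased}
        P(a,b|x,y)=\tfrac12\big(p_a^x+b\,v_a^x\cdot z_y\big),\qquad P_0(a,b|x,y)=\tfrac12p_a^x .
    \end{equation}
    Let $C$ be a Bell functional with local bound $L$. Then there are unit vectors $d_{xk}$, with $1\le k\le r_x\le n$, and a real matrix $W$ with rows $(x,k)$ and columns $y$, such that
    \begin{equation}\label{eq:Conversion}
        \sum_{x,k,y}W_{xk,y}\,d_{xk}\cdot z_y=C(P)-C(P_0)\qquad\text{and}\qquad\|W\|_{\infty\to1}\le L-C(P_0).
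    \end{equation}
    Neither $W$ nor the vectors $d_{xk}$ depend on the vectors $z_y$.
\end{thm}
\begin{proof}
    Write $c(a,b|x,y)=c^0_{xya}+b\,c^1_{xya}$ and let $h^x_a=\sum_yc^0_{xya}$. Then
    \begin{equation*}
        C(P_0)=\sum_{x,a}h_a^xp_a^x,\qquad C(P)-C(P_0)=\sum_{x,y,a}c^1_{xya}\,v_a^x\cdot z_y .
    \end{equation*}
    For each $x$, Proposition~\ref{prop:Decoder} provides a decoder $q_x$ that represents $(p_a^x,v_a^x)_a$ and is balanced for $h^x$. Denote its questions by $d_{xk}$ and its coefficients by $\gamma^x_{ak}$, and define
    \begin{equation*}
        W_{xk,y}=\sum_ac^1_{xya}\gamma^x_{ak}.
    \end{equation*}
    The equality in (\ref{eq:Conversion}) follows from $\sum_k\gamma^x_{ak}d_{xk}=v_a^x$.

    Next, fix signs $s^x=(s_{xk})_k$ and $s'_y$. If Alice answers according to $q_x(\cdot\,|s^x)$ and Bob answers $s'_y$, then the definition of $L$ gives
    \begin{equation*}
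        \sum_{x,a}h_a^x\,q_x(a|s^x)+\sum_{x,y,a}c^1_{xya}\,q_x(a|s^x)\,s'_y\le L .
    \end{equation*}
    The same holds with all signs reversed. The average of the two inequalities is
    \begin{equation*}
        \sum_{x,a}h_a^x\,q_x^+(a|s^x)+\sum_{x,y,a}c^1_{xya}\,q_x^-(a|s^x)\,s'_y\le L .
    \end{equation*}
    The first sum equals $C(P_0)$ by (\ref{eq:Balanced}), and the second equals $\sum_{x,k,y}W_{xk,y}s_{xk}s'_y$ by (\ref{eq:Represents}). Maximizing over the signs completes the proof.
\end{proof}

Statistics of the form (\ref{eq:Unbiased}) arise from every state on $\C^2\otimes\C^d$ whose qubit marginal is maximally mixed, provided that Bob's binary measurements have equiprobable outcomes. For Bell-diagonal states, the condition on Bob can be dropped. Note that $\rho_{vT}$ is the mixture of $\rho_T$ with white noise at visibility $v\in[0,1]$.

\begin{cor}\label{cor:Conversion}
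    Fix a Bell inequality together with $m_A$ POVMs for Alice and $m_B$ binary measurements for Bob. There is a correlation inequality with at most $3m_A$ projective measurements for Alice and $m_B$ for Bob that is violated by every Bell-diagonal state that violates the given inequality with the given measurements. In particular, it tolerates at least as much white noise.
\end{cor}
\begin{proof}
    Let Bob's observables be $\beta_jI+\tau_j\,y_j\cdot\sigma$ with $|y_j|=1$, $\tau_j\ge0$ and $|\beta_j|+\tau_j\le1$. He can implement the $j$th one by asking the question $y_j$ and, on receiving the answer $b'$, reporting a random sign with mean $\beta_j+\tau_jb'$. Composing the Bell functional with this local processing gives a functional for the projective measurements $y_j$. It has the same quantum value and no larger local bound. By (\ref{eq:Born}), the new statistics have the form (\ref{eq:Unbiased}) with $n=3$ and $z_j=Ty_j$. If the functional exceeds its local bound, then (\ref{eq:Conversion}) yields
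    \begin{equation*}
        \sum_{x,k,j}W_{xk,j}\,d_{xk}\cdot Ty_j>\|W\|_{\infty\to1}.
    \end{equation*}
    This is a violation of the correlation inequality with coefficients $W$, and neither $W$ nor the questions depend on $T$.
\end{proof}

The conversion does not increase the number of Bob's settings. When this number is small, we obtain a criterion in closed form.

\begin{cor}\label{cor:CHSH}
    The state $\rho_T$ violates a Bell inequality in which Alice has any finite number of POVMs and Bob has at most three binary measurements if and only if $t_1^2+t_2^2>1$.
\end{cor}
\begin{proof}
    The maximal CHSH value of $\rho_T$ over projective measurements is $2(t_1^2+t_2^2)^{1/2}$ \cite{Horodecki:1995}, so the condition is sufficient.

    Conversely, suppose that such an inequality is violated. By Corollary~\ref{cor:Conversion}, some $N\times3$ matrix $(u_i\cdot Ty_j)$ with unit vectors $u_i$ and $y_j$ lies outside the convex hull of the sign matrices $(s_is'_j)$. This convex hull is the cut polytope of the graph $K_{N,3}$ in $\pm1$ coordinates. We use the theorem of Barahona and Mahjoub \cite{BarahonaMahjoub:1986}, as in \cite{AvisImaiIto:2006}: for a graph without a $K_5$ minor, the cut polytope is defined by the bounds on the individual coordinates and the cycle inequalities of the chordless cycles.
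    The graph $K_{N,3}$ has no $K_5$ minor. Indeed, among five disjoint connected vertex sets, two avoid the side with three vertices, so they are single vertices and are not adjacent. Its chordless cycles have length four, and their cycle inequalities are the CHSH inequalities. Since $|u_i\cdot Ty_j|\le1$, one of the CHSH inequalities is violated. Hence $t_1^2+t_2^2>1$.
\end{proof}

\section{From a fixed inequality to local models for all measurements}\label{sec:Uniform}

We now keep the local model fixed and let the measurements vary. The steps are the following:
\begin{itemize}
    \item[(1)] Feeding the answers of a local model into a representing decoder gives responses with the correct correlations.
    \item[(2)] The outcome distributions of all responses with the correct correlations form a compact convex set. Balanced decoders show that this set contains the required distribution.
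    \item[(3)] The resulting responses, together with Bob's original ones, form a local model.
\end{itemize}

\subsection{Responses with the correct correlations}\label{subsec:Responses}

Throughout this subsection and the next, $(A_u)_{u\in\Sph^{n-1}}$ is an arbitrary family of random variables with values in $[-1,1]$ on a probability space $\Omega$. We give $\Omega\times\{\pm1\}$ the product measure with the uniform distribution, and write its points as $(\omega,\eps)$.

\begin{definition}
    A \emph{linear test} is a pair $(B,z)\in L^1(\Omega)\times\R^n$ with $\E[A_uB]=u\cdot z$ for every $u\in\Sph^{n-1}$.
    A \emph{response} is a family of measurable functions $q_a:\Omega\times\{\pm1\}\to[0,1]$, $a\in\cl A$, with $\sum_aq_a=1$. It is \emph{compatible} with the measurement $(p_a,v_a)_{a\in\cl A}$ if
    \begin{equation}\label{eq:Compatible}
        \E\,[\,q_a(\omega,\eps)\,\eps B(\omega)\,]=v_a\cdot z\qquad\text{for every }a\text{ and every linear test }(B,z).
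    \end{equation}
\end{definition}

\begin{lem}\label{lem:Response}
    For every measurement $M=(p_a,v_a)_{a\in\cl A}$ in $\R^n$ and every $h\in\R^{\cl A}$, there is a response compatible with $M$ such that $\sum_ah_a\,\E[q_a]=\sum_ah_ap_a$.
\end{lem}
\begin{proof}
    Take the decoder from Proposition~\ref{prop:Decoder}, with questions $d_1,\dots,d_r$. Let
    \begin{equation*}
        \pi_\omega(s)=\prod_{k=1}^r\frac{1+s_kA_{d_k}(\omega)}{2},\qquad q_a(\omega,\eps)=\sum_{s\in\{\pm1\}^r}\pi_\omega(s)\,q(a|\eps s).
    \end{equation*}
    Here $\pi_\omega$ is the distribution of independent signs with means $A_{d_k}(\omega)$, so $(q_a)$ is a response. Averaging over $\eps$ with $\omega$ fixed and using (\ref{eq:Represents}), we find
    \begin{equation*}
        \E_\eps[\eps\,q_a(\omega,\eps)]=\sum_s\pi_\omega(s)\,q^-(a|s)=\sum_k\gamma_{ak}A_{d_k}(\omega).
    \end{equation*}
    For a linear test $(B,z)$, the left-hand side of (\ref{eq:Compatible}) is therefore $\sum_k\gamma_{ak}\,d_k\cdot z=v_a\cdot z$. Similarly, (\ref{eq:Balanced}) gives
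    \begin{equation*}
        \sum_ah_a\,\E_\eps[q_a(\omega,\eps)]=\sum_s\pi_\omega(s)\sum_ah_a\,q^+(a|s)=\sum_ah_ap_a
    \end{equation*}
    for every $\omega$.
\end{proof}

\subsection{Matching all outcome probabilities}\label{subsec:Lifting}

Lemma~\ref{lem:Response} matches one linear functional of the outcome probabilities. A separation argument matches all of them.

\begin{thm}\label{thm:Lifting}
    For every measurement $M=(p_a,v_a)_{a\in\cl A}$ in $\R^n$, there is a response compatible with $M$ such that $\E[q_a]=p_a$ for all $a\in\cl A$.
\end{thm}
\begin{proof}
    Let $\cl K$ be the set of responses compatible with $M$, viewed as a subset of $L^\infty(\Omega\times\{\pm1\})^{\cl A}$. This set is convex and bounded. It is weak-$*$ closed, because positivity, normalization and (\ref{eq:Compatible}) can all be expressed by integration against integrable functions. By the Banach--Alaoglu theorem it is weak-$*$ compact, and it is nonempty by Lemma~\ref{lem:Response}. Consequently,
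    \begin{equation*}
        \cl S=\big\{(\E[q_a])_{a\in\cl A}:q\in\cl K\big\}
    \end{equation*}
    is a nonempty compact convex subset of $\R^{\cl A}$. If $p=(p_a)_a$ were not in $\cl S$, there would be an $h$ with $h\cdot\mu<h\cdot p$ for all $\mu\in\cl S$. This contradicts Lemma~\ref{lem:Response}. After a modification on a null set, the element of $\cl K$ with means $p$ is nonnegative and normalized at every point.
\end{proof}

\subsection{Local models for Bell-diagonal states}\label{subsec:Main}

We can now prove the main result.

\begin{thm}\label{thm:Main}
    For a Bell-diagonal state $\rho_T$, the following are equivalent:
    \begin{enumerate}
        \item[(a)] $\rho_T$ has a local model for all projective measurements.
        \item[(b)] $\sum_{j,k}W_{jk}\,u_j\cdot Ty_k\le\|W\|_{\infty\to1}$ for all real matrices $W$ and all unit vectors $u_j$, $y_k$.
        \item[(c)] $T$ is correlation local.
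        \item[(d)] $\rho_T$ has a local model for all POVMs of Alice and all binary measurements of Bob.
    \end{enumerate}
    If the model in (a) or (c) is defined on $\Omega$, then the model in (d) can be defined on $\Omega\times\{\pm1\}$.
\end{thm}
\begin{proof}
    Clearly (d) implies (a). Given (a), let $A_u(\omega)$ and $B_y(\omega)$ be the mean answers to the questions $u$ and $y$. They satisfy (\ref{eq:CorrLocal}), so (c) holds.

    Assume (c). For each $y\in\Sph^2$, the pair $(B_y,Ty)$ is a linear test for the family $(A_u)$. Given a POVM $(p_a,v_a)_a$, Alice uses the response $(q_a)$ from Theorem~\ref{thm:Lifting}. Given an observable $\beta I+\tau\,y\cdot\sigma$ with $|y|=1$, $\tau\ge0$ and $|\beta|+\tau\le1$, Bob reports a sign with mean $\beta+\tau\eps B_y(\omega)\in[-1,1]$. The outcomes $(a,b)$ then have probability
    \begin{equation*}
        \E\Big[q_a\,\frac{1+b\beta+b\tau\eps B_y}{2}\Big]=\frac12\big(p_a(1+b\beta)+b\tau\,v_a\cdot Ty\big),
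    \end{equation*}
    in agreement with (\ref{eq:Born}). This proves (d).

    It is immediate that (c) implies (b). Finally, assume (b), and consider probability measures on the compact space $\{\pm1\}^{\Sph^2}\times\{\pm1\}^{\Sph^2}$, with coordinates $A_u$ and $B_y$. By separation, for any finitely many $u$ and $y$ there is such a measure that satisfies (\ref{eq:CorrLocal}) for these vectors. Each of these conditions is weak-$*$ closed, and the set of Radon probability measures is weak-$*$ compact. Hence one measure satisfies all of them, which is (c).
\end{proof}

Theorem~\ref{thm:Lifting} leaves Bob's side of a model unchanged apart from the sign $\eps$, so it preserves any additional structure that is symmetric under this sign. A \emph{local hidden state model} for $\rho_T$ consists of a random vector $\lambda$ in the unit ball of $\R^3$ and, for each measurement of Alice, responses with $\E[q_a]=p_a$ and $\E[q_a\lambda]=T^{\mathsf T}v_a$. That POVMs do not change the existence of such a model is the theorem of Zhang \cite{Zhang:2026}. We obtain it with control of the ensemble.

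\begin{cor}\label{cor:Steering}
    If $\lambda$ gives a local hidden state model for $\rho_T$ and all projective measurements, then $\eps\lambda$ gives one for all POVMs. In particular, passing to POVMs at most doubles the number of hidden states.
\end{cor}
\begin{proof}
    The mean answers satisfy $\E[A_u\lambda]=T^{\mathsf T}u$. Thus $(\lambda_j,Te_j)$ is a linear test for each standard basis vector $e_j$. The response from Theorem~\ref{thm:Lifting} satisfies $\E[q_a]=p_a$ and $\E[q_a\,\eps\lambda]=T^{\mathsf T}v_a$.
\end{proof}

The sign $\eps$ can also be used as a message. A unital qubit channel acts on Bloch vectors by $x\mapsto Tx$ for some matrix $T$. In a \emph{one-bit simulation} of the channel, the sender is given $x$, the receiver is given a measurement $(p_a,v_a)_a$, and they share randomness. After a single bit has been sent, the receiver must report $a$ with probability $p_a+v_a\cdot Tx$. Two bits suffice even without noise \cite{RennerTavakoliQuintino:2023}. One-bit simulations were studied in \cite{deGois:2021}, and their relation to correlation inequalities for projective measurements appears in \cite{Divianszky:2023}.

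\begin{cor}\label{cor:Channel}
    A unital qubit channel has a one-bit simulation for all states and all POVMs if and only if it has one for all pure states and all projective measurements. This happens if and only if its matrix $T$ is correlation local.
\end{cor}
\begin{proof}
    Consider a simulation for pure states and projective measurements, with shared randomness $\omega$ and a message $m\in\{\pm1\}$. Let $m_x(\omega)$ be the mean of the message for the input $x$. The mean answer of the receiver to the question $u$ can be written as $F_u(\omega)+mA_u(\omega)$ with $|F_u|+|A_u|\le1$. Then $u\cdot Tx=\E[F_u+m_xA_u]$. Subtracting the same identity for $-x$ shows that $B_x=\frac12(m_x-m_{-x})$ satisfies $\E[A_uB_x]=u\cdot Tx$. Hence $T$ is correlation local.

    Conversely, let $A_u$ and $B_x$ satisfy (\ref{eq:CorrLocal}), and extend $B_x$ to the unit ball by $B_{\tau x}=\tau B_x$ for $0\le\tau\le1$. The sender transmits a sign $m$ with mean $B_x(\omega)$. The receiver reports $a$ with probability $q_a(\omega,m)$, where $(q_a)$ is the response from Theorem~\ref{thm:Lifting}. The overall probability of $a$ is
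    \begin{equation*}
        \E\Big[\sum_{m=\pm1}\frac{1+mB_x(\omega)}{2}\,q_a(\omega,m)\Big]=\E[q_a]+\E[q_a\,\eps B_x]=p_a+v_a\cdot Tx .\qedhere
    \end{equation*}
\end{proof}

Since Theorem~\ref{thm:Lifting} holds for every $n$, it also gives a dimension-free comparison of random vectors.

\begin{cor}\label{cor:ConvexOrder}
    Let $\xi$ be an integrable random vector in $\R^n$ that has the same distribution as $-\xi$. The following are equivalent:
    \begin{enumerate}
        \item[(a)] $\E|u\cdot\xi|\ge1$ for every $u\in\Sph^{n-1}$.
        \item[(b)] $\E F(X)\le\E F(\xi)$ for every convex $F:\R^n\to\R$ and every random vector $X$ with $\E X=0$ and $|X|\le1$.
    \end{enumerate}
\end{cor}
\begin{proof}
    Taking $X=\eps u$ and $F(x)=|u\cdot x|$ shows that (b) implies (a).

    Assume (a). The set $\{\E[A\xi]:|A|\le1\}$ is compact and convex, with support function $u\mapsto\E|u\cdot\xi|$, so it contains the unit ball. For each unit vector $u$, choose $A_u$ with values in $[-1,1]$ and $\E[A_u\xi]=u$. Then $(\xi_j,e_j)$ is a linear test for each $j$. Suppose first that $X$ takes finitely many values $x_a$, with probabilities $p_a>0$. Then $(p_a,p_ax_a)_a$ is a measurement, and Theorem~\ref{thm:Lifting} gives a response with $\E[q_a]=p_a$ and $\E[q_a\,\eps\xi]=p_ax_a$. By Jensen's inequality,
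    \begin{equation*}
        \E F(X)=\sum_ap_aF(x_a)\le\sum_a\E[q_aF(\eps\xi)]=\E F(\xi).
    \end{equation*}
    A general $X$ is a uniform limit of its conditional expectations with respect to finite partitions of the unit ball. These are again centered and bounded by one, and $F$ is uniformly continuous on the ball.
\end{proof}

For example, by Szarek's inequality $\E|\sum_ju_j\eps_j|\ge|u|/\sqrt2$ for independent uniform signs \cite{Szarek:1976}, every centered random vector in the unit ball is dominated in the convex order by $\sqrt2\,(\eps_1,\dots,\eps_n)$. The constant is optimal for $n\ge2$. When $\xi$ is uniform on a sphere and $F$ is the support function of a convex body, the corollary recovers Linhart's theorem that segments minimize the mean width among convex bodies of given circumradius \cite{Linhart:1977}.

Finally, we explain why the proof stops at binary measurements for Bob. His response in Theorem~\ref{thm:Main} is a constant plus a function that is odd in $\eps$, so it is uncorrelated with the fluctuations of Alice's even part. If both parties use the decoders (\ref{eq:Decoder}), then the two even parts can be correlated, and this correlation involves fourth moments of the local model that (\ref{eq:CorrLocal}) does not determine. For Werner states, this difficulty is overcome in \cite{ZhangZangEtAl:2026} by a computer-assisted argument that again uses rotational symmetry. Whether Theorem~\ref{thm:Main} holds for all Bell-diagonal states with arbitrary POVMs on both sides remains open.

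\end{document}
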